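\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CON}{\textsc{Connectivity}}
\newcommand{\BST}{\textsc{Bottleneck Steiner Tree}}
\newcommand{\KST}{$k$-\textsc{Steiner Tree}}
\newcommand{\MSUM}{$m$-\textsc{Sum}}

\begin{document}

\title{Bottleneck Steiner Trees and Connectivity with Uncertainty Regions are W[1]-hard in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\GG_\delta(\QQ)$ be the graph on a point set $\QQ$ in which two points are adjacent when their distance is at most $\delta$. We want to add $k$ points to a given set so that this graph becomes connected. The problem is known to be fixed-parameter tractable in $k$ when the new points are free in the plane, which is the Euclidean bottleneck Steiner tree problem. It is also fixed-parameter tractable in every fixed dimension when each new point is confined to a segment.

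We prove that the Euclidean bottleneck Steiner tree problem is W[1]-hard in $\RR^3$, and that so is the version in which each new point is confined to a ball. This settles the fixed-parameter tractability of the bottleneck Steiner tree problem in every dimension. For balls, the reduction is from \MSUM{} and has $k=O(m)$. We also prove that finding a tree of minimum total length with at most $k$ Steiner points is W[1]-hard already in the plane.
\end{abstract}

\section{Introduction}

Given a finite set $\QQ\subset\RR^d$ and a number $\delta\ge0$, write $\GG_\delta(\QQ)$ for the graph on $\QQ$ whose edges are the pairs at Euclidean distance at most $\delta$. If $\QQ$ is a set of transmitters of range $\delta$, a basic design question is where to put a few more transmitters so that all of them can reach each other. This leads to the following problem.
\begin{quote}
\CON\\
Given a finite set $\PP\subset\RR^d$, regions $U_1,\dots,U_k\subseteq\RR^d$ and a number $\delta$, decide whether there are points $p_i\in U_i$ such that $\GG_\delta(\PP\cup\{p_1,\dots,p_k\})$ is connected.
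\end{quote}
Two Steiner tree problems are close to it. In both we look for a tree that spans the \emph{terminals} $\PP$ and at most $k$ further points, the \emph{Steiner points}.
\begin{itemize}
\item In \BST, every edge must have length at most $\delta$. This is \CON{} with $U_1=\dots=U_k=\RR^d$. It is also the decision version of minimizing the number of Steiner points under a bound on the edge length.
\item In \KST, the total length of the tree must be at most a given bound.
\end{itemize}
The parameter is always $k$, and the dimension is fixed.

\paragraph{Related work.}
Chambers et al.~\cite{Chambers} introduced \CON{} as a model of points with uncertain locations. They proved it NP-hard and gave an algorithm for segments in the plane whose exponent is linear in $k$. Cabello and Gajser~\cite{CG} showed that the case of segments is fixed-parameter tractable (FPT). For $n$ points their algorithm takes $f(k)\,n\log n$ time in the plane, and it remains FPT in every fixed dimension.

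\BST{} is NP-hard, even to approximate within a factor below $\sqrt2$~\cite{WD}. Bae et al.~\cite{Bae} solved the planar problem in polynomial time for each fixed $k$ and asked whether it is FPT. Bandyapadhyay et al.~\cite{BLLSX} answered this with a $k^{O(k)}n^{O(1)}$ algorithm, which rests on a bound for the complexity of planar Minkowski sums. Woo and Shin~\cite{WS} give further exact algorithms in the plane, and Braun et al.~\cite{Braun} give mixed-integer formulations in $\RR^d$. In higher dimensions one can guess the $O(k)$ edges that a minimum spanning tree has at the new points, at a cost of $n^{O(k)}$.

For planar \KST, Brazil et al.~\cite{BRST} gave an $O(n^{2k})$ algorithm for fixed $k$. Bose et al.~\cite{Bose} treated Steiner points restricted to lines, again with an exponent linear in $k$. We know of no earlier parameterized lower bound for any of the three problems.

\paragraph{Our results.}
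Our main result is that \BST{} is W[1]-hard in $\RR^d$ for every $d\ge3$ (Theorem~\ref{thm:main}). So, unless $\mathrm{FPT}=\mathrm{W[1]}$, the theorem of Bandyapadhyay et al.\ holds in the plane and in no higher dimension. We reduce from \MSUM, using the following ideas.
\begin{itemize}
\item Near a tree in which all edges are tight, feasibility is governed by a quadratic form. It has one variable for each Steiner point of degree three, namely the displacement of that point out of the plane of its edges. These variables do not exist in $\RR^2$.
\item We design a gadget, the \emph{selector}, with three clusters of $n$ terminals. When the $j$-th terminal of each cluster is used, the selector multiplies a tiny displacement of its input by a prescribed factor and passes it to its output.
\item The $n$ configurations of a selector live at geometrically decreasing scales. This makes it infeasible to use terminals with different indices.
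\item Selectors in series multiply their factors, and the product encodes a sum.
\item The whole construction is a small perturbation of a unique shortest network, which rules out trees of any other shape.
\end{itemize}

A variant of the construction shows that \CON{} is W[1]-hard in $\RR^3$ when the regions are congruent balls (Theorem~\ref{thm:linear}). Thus the algorithm of Cabello and Gajser cannot be extended from segments to balls, again unless $\mathrm{FPT}=\mathrm{W[1]}$. Here the reduction has $k=O(m)$, so the exponent $O(k)$ of brute force cannot be improved to $o(k)$ unless the same is possible for \MSUM. We get the same tight bound for \BST{} in a larger fixed dimension, and for \KST{} already in the plane (Theorem~\ref{thm:sum}). In particular, the sum and bottleneck objectives have different parameterized complexity in the plane.

Some of our tools are known. The quadratic form is the stress energy from the theory of tensegrity frameworks~\cite{CW}. Growing a unique shortest network by tiny branchings, as in Lemma~\ref{le:cherry}, appears in Brazil, Ras and Thomas~\cite[Proposition~6]{BRT} and in Paolini et al.~\cite{PST}. Theorem~\ref{thm:sum} uses Maxwell's length formula~\cite{GP} and adapts the idea of Rubinstein, Thomas and Wormald~\cite{RTW}, who encoded subset sums in planar Steiner trees. The selector and its analysis are, as far as we know, new.

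\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation and treats shortest networks. Section~\ref{sec:perturb} describes small perturbations of tight trees, and Section~\ref{sec:selector} analyzes the selector. Section~\ref{sec:reduction} proves the main result. Section~\ref{sec:linear} makes the parameter linear, Section~\ref{sec:sum} deals with total length, and Section~\ref{sec:conclusions} lists open questions.

\section{Notation, numbers and preliminary results}
\label{sec:prelim}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. A \emph{frame} is a tree in which each vertex is a leaf or a \emph{junction} of degree three, and each edge $ab$ carries a length $\ell_{ab}>0$. A \emph{placement} $y$ assigns a point $y_a$ to each vertex. Its \emph{stretch} is $\max_{ab}\|y_a-y_b\|/\ell_{ab}$.

If the lengths are integers, the \emph{subdivision} of the frame is obtained by cutting each edge $ab$ into $\ell_{ab}$ unit edges. For given positions of the leaves, the frame has a placement of stretch at most $\delta$ exactly when its subdivision can be drawn with edges of length at most $\delta$.

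A placement $q$ is \emph{taut} if $\|q_a-q_b\|=\ell_{ab}$ for all edges and, at each junction, the three edge vectors are pairwise non-parallel and have a vanishing positive combination. Since the frame is a tree, there is then a \emph{stress}: positive numbers $\omega_{ab}$, unique up to a common factor, with
\begin{equation}\label{eq:balance}
\sum_{b:\ ab\text{ an edge}}\omega_{ab}(q_a-q_b)=0\qquad\text{at each junction $a$.}
\end{equation}
The \emph{tension} of $ab$ is $\omega_{ab}\ell_{ab}$. In $\RR^3$, the edges at a junction $a$ span a plane, and $\nu_a$ denotes a unit normal of it. A \emph{skeleton} $S$ is a frame together with a taut placement, and $|S|$ is its total length.

In \MSUM{} we are given $m$ lists of $n$ integers, $A_{h,1},\dots,A_{h,n}$ for $h\in[m]$. We ask for indices $j_1,\dots,j_m$ with $\sum_h A_{h,j_h}=0$. Let $W\ge1$ bound the absolute values of the integers. The next fact is well known~\cite{DF,ALW}.

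\begin{claim}\label{cl:sum}
\MSUM{} is W[1]-hard when parameterized by $m$.
\end{claim}
\begin{proof}
We reduce from \textsc{Multicolored Clique}~\cite{Cygan}. Identify the vertices with positive integers, and use a large base with one digit for each ordered pair of distinct colors. Make a list for each color $i$, in which a vertex $v$ has $v$ in all digits $(i,\cdot)$. Make a list for each pair of colors $i,i'$, in which an edge $vv'$ has $-v$ in digit $(i,i')$ and $-v'$ in digit $(i',i)$. Zero sums correspond to multicolored cliques. Repeating entries gives all lists the same length.
\end{proof}

\subsection{Numbers and constants}
\label{sec:numbers}
Our instances have rational coordinates written in binary. Each reduction first computes from $m$ alone a skeleton $S$ with algebraic coordinates. \textbf{The letter $c$ denotes a small positive constant. Both $c$ and the constants in $O(\cdot)$ may depend on $S$, but not on $n$ or on the integers $A_{h,j}$.} The exceptions are the bound $k=O(m)$ and the exponents of running times, where the constants are absolute.

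We use effective quantifier elimination over the reals~\cite{BPR} in two ways. First, each constant required of the skeleton is one that makes a first-order sentence true, and the sentence can be written down from $S$. Such a constant can be found by search, so it is computable from $m$. Second, consider a bounded real function defined by a first-order formula computable from $m$. After eliminating the quantifiers once, binary search gives $B$ bits of its value at a rational argument. This takes $f(m)$ times a polynomial in $B$ and the size of the argument, for a computable $f$.

\subsection{Properties of shortest trees}
A \emph{full tree} for a set of labeled points is a tree with straight edges whose leaves are these points and whose other vertices have degree three. Vertices may coincide. Any tree spanning the points, possibly with extra vertices, can be made full without increasing its length. To do so, prune extra leaves, shortcut extra vertices of degree two, and split vertices using edges of length zero.

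A skeleton $S$ is \emph{rigid} if all angles at its junctions are $120^\circ$ and $S$ is the only full tree for its leaves with length at most $|S|$. A single edge is rigid.

\begin{lemma}\label{le:cherry}
Let $S$ be rigid with placement $q$, let $p$ be a leaf, and let $f$ be the unit direction of its edge, pointing to $p$. Let $f_1,f_2$ be unit vectors with $f_1+f_2=f$, and let $l_1,l_2>0$. Form $S_\eta$ by attaching to $p$ two leaves $p_i$ at $q_p+\eta l_if_i$. Then $S_\eta$ is rigid for all sufficiently small $\eta>0$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence $\eta\to0$ with full trees $Y_\eta\ne S_\eta$ of length at most $|S_\eta|$. We may assume that they share their abstract tree and converge to a tree $Y$. It has length at most $|S|$, and both $p_1$ and $p_2$ lie at $q_p$.

Delete $p_2$ from $Y$ and shortcut its neighbor $v$. By rigidity the result is $S$ and no length was saved. So $v$ lies at $q_p$, and on the edge of $S$ created by the shortcut. Only the edge of $p$ passes through $q_p$, since otherwise we could reattach $p$ and shorten $S$. Hence $Y_\eta$ and $S_\eta$ have the same abstract tree.

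Let $e_{ab}$ be the unit vector from $b$ to $a$ in $S_\eta$. These vectors cancel at the junctions, so $\sum_{ab}\ip{e_{ab}}{y_a-y_b}=|S_\eta|$ for every placement $y$ with the same leaves. Therefore each edge vector of $Y_\eta$ is a multiple of the corresponding $e_{ab}$. Going up from the leaves, each junction is the intersection of the same two lines in both trees. Thus $Y_\eta=S_\eta$, a contradiction.
\end{proof}

\begin{lemma}\label{le:forced}
Let $S$ be rigid with integer lengths, and let $k$ be the number of non-leaf vertices of its subdivision. There is $\eta>0$ with the following property. For each leaf $p$, let $C_p$ be a non-empty finite set within distance $\eta$ of $q_p$, and let $1\le\delta\le1+\eta$. Then $(\bigcup_pC_p,k,\delta)$ is a positive instance of \BST{} if and only if the frame has a placement $y$ of stretch at most $\delta$ with $y_p\in C_p$ for all leaves $p$.
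\end{lemma}
\begin{proof}
Given the placement, subdivide its edges. Each $C_p$ has diameter at most $2\eta\le\delta$, so we get a connected graph.

Conversely, take a solution, contract each $C_p$, and choose a spanning tree $Y$ of the result. With $C_p$ placed at $q_p$, all edges of $Y$ have length at most $1+3\eta$. There are finitely many possible abstract trees. So by compactness, for small $\eta$, the tree $Y$ also has a drawing with these terminals and all edges of length at most $1$.

As $Y$ has at most $|S|$ edges, this drawing has length at most $|S|$, and making it full must produce $S$. No vertex was split, because $S$ has no edge of length zero. Each edge $ab$ of $S$ comes from at least $\ell_{ab}$ edges of $Y$, and this accounts for all edges of $Y$. So $Y$ is the subdivision of the frame. The one edge of $Y$ at $C_p$ picks the point $y_p$, and the original solution gives the placement.
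\end{proof}

\section{Perturbing a taut placement}
\label{sec:perturb}

Fix a skeleton $S$ in $\RR^3$, and let $q$ be any taut placement of its frame within distance $c$ of $S$. Normalize the stress of $q$ to have maximum $1$. For small $c$, the stress is bounded below and the angles are bounded away from $0$ and $\pi$, uniformly in $q$.

Write $p^*$ for the neighbor of a leaf $p$. Suppose that each leaf is moved to $q_p+w_p$, where
\begin{equation}\label{eq:small}
\|w_p\|\le\eta\qquad\text{and}\qquad|\ip{q_p-q_{p^*}}{w_p}|\le\eta^2
\end{equation}
for some $\eta\le1$. For a vector $t$ with one entry per junction, put $D_a=t_a\nu_a$ at junctions and $D_p=w_p$ at leaves. The \emph{energy} is
\[
E(t)=\sum_{ab}\omega_{ab}\|D_a-D_b\|^2+2\sum_{p}\omega_{pp^*}\ip{q_p-q_{p^*}}{w_p}.
\]

\begin{lemma}\label{le:energy}
The following hold for placements with the moved leaves.
\begin{enumerate}[a)]
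\item If there is a placement of stretch at most $1+\kappa$, where $0\le\kappa\le\eta^2$, then there is $t=O(\eta)$ with $E(t)\le O(\kappa+\eta^3)$.
\item If $\|t\|\le\eta$, there is a placement within $O(\eta)$ of $q$ with stretch at most $1+O(|E(t)|+\eta^3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a placement $q+w$, the squared length of $ab$ exceeds $\ell_{ab}^2$ by
\[
\Delta_{ab}=2\ip{q_a-q_b}{w_a-w_b}+\|w_a-w_b\|^2 .
\]
By \eqref{eq:balance},
\begin{equation}\label{eq:identity}
\sum_{ab}\omega_{ab}\Delta_{ab}=\sum_{ab}\omega_{ab}\|w_a-w_b\|^2+2\sum_p\omega_{pp^*}\ip{q_p-q_{p^*}}{w_p}.
\end{equation}
Root the frame at a leaf.

a) We have $\Delta_{ab}\le O(\kappa)$ for each edge. Then \eqref{eq:small} and \eqref{eq:identity} give $w_a=O(\eta)$ for all $a$. They also show that the left side of \eqref{eq:identity} is at least $-O(\eta^2)$. Hence $|\Delta_{ab}|=O(\eta^2)$, and so $\ip{q_a-q_b}{w_a-w_b}=O(\eta^2)$ for each edge.

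We claim that $w_a=t_a\nu_a+O(\eta^2)$ at each junction, where $t_a=\ip{w_a}{\nu_a}$. Let $b$ be a child of $a$. Then $\ip{q_a-q_b}{w_b}=O(\eta^2)$, by \eqref{eq:small} if $b$ is a leaf and by induction otherwise. So $\ip{q_a-q_b}{w_a}=O(\eta^2)$. The edges to the two children span the plane orthogonal to $\nu_a$, which proves the claim. The right side of \eqref{eq:identity} is therefore $E(t)+O(\eta^3)$, while the left side is at most $O(\kappa)$.

b) Going up from the leaves, set $w_a=t_a\nu_a+u_a$, where $u_a\perp\nu_a$ is chosen so that
\[
2\ip{q_a-q_b}{w_a-w_b}+\|D_a-D_b\|^2=0\qquad\text{for both children $b$.}
\]
These are two independent linear equations, and inductively $u_a=O(\eta^2)$. So $\Delta_{ab}=O(\eta^3)$ on all edges except the one at the root. By \eqref{eq:identity}, that edge has $\Delta_{ab}=O(|E(t)|+\eta^3)$.
\end{proof}

\section{Introducing selectors}
\label{sec:selector}

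\subsection{Selectors and networks}
A \emph{selector} consists of a path $v_0v_1v_2v_3v_4$ and three leaves $p_1,p_2,p_3$, with $p_i$ attached to $v_i$. It lies in a plane, with unit normal $z$, and all angles at $v_1,v_2,v_3$ are $120^\circ$. We call $v_0$ its \emph{input} and $v_4$ its \emph{output}, and we identify vertices with their positions.

Let $\ell_i$ and $e_i$ be the length and unit direction of $v_{i+1}-v_i$, so that $\ip{e_{i-1}}{e_i}=1/2$. The edge from $v_i$ to $p_i$ has direction $f_i=e_{i-1}-e_i$ and length $\lambda_i$. We require
\[
\lambda_i=\ell_{i-1}/400\quad(i\in[3])\qquad\text{and}\qquad\ell_0\le\ell_1 .
\]

A \emph{network of depth $m$} is a skeleton in $\RR^3$ with integer lengths that is assembled from selectors and single edges, called \emph{stays}, as follows.
\begin{enumerate}[a)]
\item Each selector has a level in $[m]$. There is one selector of level $m$, and its output is a leaf, the \emph{sink}. The inputs of the selectors of level $1$ are leaves, the \emph{sources}.
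\item The input of a selector of level $h>1$ is a junction, called a \emph{port}. The port is the output of either two selectors of level $h-1$, or of one. In the second case its third edge is a stay. This is an edge of length $3\ell_0$ to a leaf, with a direction $f$ such that $\ip{f}{e_0}=1/3$. Here $\ell_0$ and $e_0$ refer to the selector leaving the port.
\item The plane of a port is perpendicular to the plane of each selector that meets it. Moreover $\ip{e_3}{e_0}\ge0$, where $e_3$ refers to an arriving selector and $e_0$ to the leaving one.
\end{enumerate}
For each selector, define the planes $\Pi=v_0+\operatorname{span}(e_0,z)$ and $\Pi'=v_4+\operatorname{span}(e_3,z)$. When $v_0$ or $v_4$ is a port, this is the plane of that port. Let $\nu$ and $\nu'$ be unit normals of $\Pi$ and $\Pi'$, where all selectors at a port use the same normal.

Put $\xi=e_0/(2\ell_0)$. Let $\xi'$ be the vector $\xi$ of the selector leaving $v_4$, or $\xi'=0$ if $v_4$ is the sink. Informally, the input of a selector will move along the curve $v_0+x\nu+x^2\xi$, and $x$ is the number being transmitted.

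\subsection{States}
Fix a selector in a network. For $T=(T_1,T_2,T_3)$ near $0$ we define its \emph{state} $T$. Keep $v_0$ and $v_4$ fixed. Let $v_i(T)$ be the points near $v_i$ such that
\[
\ip{z}{v_i(T)-v_i}=T_i,\qquad v_1(T)\in\Pi,\qquad v_3(T)\in\Pi',
\]
and the four edges of the path keep their lengths. This determines $v_1(T)$ and $v_3(T)$. It then determines $v_2(T)$, because $e_1$ and $e_2$ are independent. Let $e_i(T)$ be the new directions, and put
\[
\mu_i(T)=\|e_{i-1}(T)-e_i(T)\|,\qquad p_i(T)=v_i(T)+\lambda_i\,\frac{e_{i-1}(T)-e_i(T)}{\mu_i(T)} .
\]
Tensions $1$ on the path and $\mu_i(T)$ on the leaf edges are in balance at $v_1,v_2,v_3$. Let $\nu_i(T)$ be the unit normal at $v_i(T)$ that is close to $z$. All these quantities are analytic in $T$, and state $0$ is the original selector.

Set $T_0=T_4=0$ and $\theta_i=(T_{i+1}-T_i)/\ell_i$. Let $M$ be the symmetric $3\times3$ matrix with
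\[
t^{\top}Mt=\sum_{i=0}^3\frac{(t_{i+1}-t_i)^2}{\ell_i}+\sum_{i=1}^3\frac{t_i^2}{\lambda_i}\qquad(t_0=t_4=0).
\]
Then $(MT)_i=T_i/\lambda_i+\theta_{i-1}-\theta_i$. Reflection in the plane of the selector exchanges the states $T$ and $-T$. So displacements parallel to that plane are even functions of $T$, and
\begin{equation}\label{eq:first}
e_i(T)=e_i+\theta_iz+O(\|T\|^2),\qquad p_i(T)=p_i+\lambda_i(MT)_i\,z+O(\|T\|^2).
\end{equation}

The matrix $M$ is tridiagonal and strictly diagonally dominant, with negative entries next to the diagonal. Hence all entries of $G=M^{-1}$ are positive. We have $1/G_{11}=\min\{t^\top Mt\mid t_1=1\}$, which lies in $(1/\ell_0+1/\lambda_1,\,M_{11}]$. Therefore
\begin{equation}\label{eq:L}
L:=\ell_0/G_{11}\in(401,402]\qquad\text{and}\qquad\gamma:=\sqrt{3L/8}<12.3 .
\end{equation}
The linear map $T\mapsto(\theta_0,\ \theta_1-\theta_0/2,\ \theta_2-\theta_3/2)$ is triangular and invertible. Let $\hat T$ be the vector that it sends to $(1,\gamma,0)$. We will use states close to small multiples of $\hat T$.

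\subsection{Transmitting a number}
The share of the energy that belongs to a selector in state $T$ will be the quadratic form
\[
Q_T(x,t,x')=\sum_{i=0}^3\frac{\|D_{i+1}-D_i\|^2}{\ell_i}+\sum_{i=1}^3\frac{\mu_i(T)\,t_i^2}{\lambda_i}-2\ip{e_0(T)}{\xi}x^2+2\ip{e_3(T)}{\xi'}x'^2,
\]
where $D_0=x\nu$, $D_4=x'\nu'$, and $D_i=t_i\nu_i(T)$ for $i\in[3]$.

\begin{lemma}\label{le:tuned}
For $0<s\le c$ and $|\rho|\le cs^2$ there is a state $T=T(s,\rho)$, first-order definable from $s$ and $\rho$, with the following properties.
\begin{enumerate}[a)]
\item $T/s=\hat T+O(s+|\rho|/s^2)$.
\item $Q_T(x,t,x')\ge c\,(x'-\rho x)^2$ for all $x,t,x'$.
\item For each $x$ there is $t=O(|x|)$ such that $Q_T(x,t,x')=O((x'-\rho x)^2)$ for all $x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\sigma=\ip{\nu}{\nu_1(T)}$ and $\sigma'=\ip{\nu'}{\nu_3(T)}$. Write $\nu_1(T)=z+w+O(\|T\|^2)$ with $w\perp z$. Orthogonality to $e_0(T)$ and $e_1(T)$ gives $\ip{w}{e_0}=-\theta_0$ and $\ip{w}{e_1}=-\theta_1$. Since $e_1=\frac12e_0\pm\frac{\sqrt3}2\nu$, we obtain the first formula below, and the second is symmetric:
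\[
\sigma=\pm\tfrac2{\sqrt3}\,(\theta_1-\theta_0/2)+O(\|T\|^2),\qquad
\sigma'=\pm\tfrac2{\sqrt3}\,(\theta_2-\theta_3/2)+O(\|T\|^2).
\]
Because $v_1(T)\in\Pi$, we have $2\ip{e_0(T)}{\xi}=\sqrt{1-\theta_0^2}\,/\ell_0$. So
\[
Q_T(x,t,x')=\frac{1-\sqrt{1-\theta_0^2}}{\ell_0}\,x^2-\frac{2\sigma}{\ell_0}\,xt_1+P_T(t,x'),
\]
where $P_T$ is a form in four variables. The matrix of $P_0$ is block diagonal, with blocks $M$ and $\Gamma=1/\ell_3+2\ip{e_3}{\xi'}>0$. Hence $P_T$ is uniformly positive definite for small $T$. Let $H$ be the inverse of its matrix. The only entry of $P_T$ between the two blocks is $-\sigma'/\ell_3$, in position $(3,4)$. Thus
\[
H_{11}=G_{11}+O(\|T\|),\qquad H_{41}=\frac{G_{31}\,\sigma'}{\ell_3\Gamma}+O(\|T\|^2).
\]
Completing the square, with $H_{\bullet1}$ the first column of $H$, gives
\[
Q_T=P_T\Bigl((t,x')-\frac{\sigma x}{\ell_0}H_{\bullet1}\Bigr)+\Bigl(\ell_0\bigl(1-\sqrt{1-\theta_0^2}\bigr)-\sigma^2H_{11}\Bigr)\frac{x^2}{\ell_0^2}.
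\]
Properties b) and c) therefore hold whenever
\begin{equation}\label{eq:tune}
\ell_0\bigl(1-\sqrt{1-\theta_0^2}\bigr)=\sigma^2H_{11}\qquad\text{and}\qquad\sigma H_{41}/\ell_0=\rho .
\end{equation}

To solve \eqref{eq:tune}, parametrize $T$ by $\theta_0=s$, $\theta_1-\theta_0/2=s\alpha$ and $\theta_2-\theta_3/2=s\beta$, and put $\rho=rs^2$. After division by $s^2$, both equations are analytic in $(s,r,\alpha,\beta)$, also at $s=0$. There they read
\[
\ell_0/2=\tfrac43G_{11}\alpha^2\qquad\text{and}\qquad K\alpha\beta=r,
\]
for a constant $K\neq0$. For $r=0$, the pair $(\alpha,\beta)=(\gamma,0)$ is a solution at which the Jacobian in $(\alpha,\beta)$ is invertible. By the implicit function theorem, for small $s$ and $r$ there is a unique solution near $(\gamma,0)$, and it equals $(\gamma,0)+O(s+|r|)$. This gives a), and uniqueness gives definability.
\end{proof}

We call $s$ the \emph{scale} and $\rho$ the \emph{gain} of the state $T(s,\rho)$.

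\subsection{Inconsistent choices}
Now suppose that the three leaves are taken from states of different scales. We regard this as a perturbation of state $0$ in which $p_i$ moves by some $w_i$. The relevant part of the energy is
\[
R(t)=\sum_{i=0}^3\frac{(t_{i+1}-t_i)^2}{\ell_i}+\sum_{i=1}^3\Bigl(\frac{\|t_iz-w_i\|^2}{\lambda_i}+2\ip{f_i}{w_i}\Bigr)\qquad(t_0=t_4=0).
\]

\begin{lemma}\label{le:mixed}
Let $\zeta\le c$. For $i\in[3]$, let $w_i=p_i(T(s_i,\rho_i))-p_i$, where $0<s_i\le\zeta$ and $|\rho_i|\le2\zeta s_i^2$. Put $s=\max_is_i$ and $I=\{i\mid s_i=s\}$. If $I\ne[3]$ and $s_i\le\zeta s$ for all $i\notin I$, then $R(t)\ge cs^2$ for all $t$.
\end{lemma}
\begin{proof}
In this proof $T_i$ and $\theta_i$ refer to $\hat T$, and $b=M\hat T$. For small $\tau$, write
\[
v_i(\tau\hat T)=v_i+\tau T_iz+\tau^2u_i+O(\tau^3),\qquad u_i\perp z,\qquad u_0=u_4=0 .
\]
The leaf edge keeps its length and, by \eqref{eq:first}, has $z$-component $\tau\lambda_i(\theta_{i-1}-\theta_i)+O(\tau^2)$. Therefore
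\[
2\ip{f_i}{p_i(\tau\hat T)-p_i}=\tau^2\bigl(2\ip{f_i}{u_i}-\lambda_i(\theta_{i-1}-\theta_i)^2\bigr)+O(\tau^3).
\]
Define $g_i=T_i(\theta_{i-1}-\theta_i)+2\ip{f_i}{u_i}$. Using \eqref{eq:first}, Lemma~\ref{le:tuned}a) and $b_i=T_i/\lambda_i+\theta_{i-1}-\theta_i$, we get
\[
\frac{\ip{z}{w_i}}{\lambda_i}=s_i\bigl(b_i+O(\zeta)\bigr),\qquad
\frac{\|w_i\|^2}{\lambda_i}+2\ip{f_i}{w_i}=s_i^2\bigl(b_iT_i+g_i+O(\zeta)\bigr).
\]
The quadratic part of $R$ is $t^\top Mt$. Minimizing over $t$ and using $\hat T=Gb$, we find that $\min_tR(t)=s^2(F(I)+O(\zeta))$, where
\[
F(I)=\sum_{i\in I}(b_iT_i+g_i)-\sum_{i,j\in I}G_{ij}b_ib_j=\sum_{i\in I}g_i+\sum_{i\in I,\ j\notin I}G_{ij}b_ib_j .
\]
It remains to show that $F(I)>0$ for each non-empty $I\ne[3]$.

We first compute the $g_i$. The edges of the path keep their lengths, so $2\ip{e_i}{u_{i+1}-u_i}=-\ell_i\theta_i^2$. Summing gives $\sum_i2\ip{f_i}{u_i}=-\sum_i\ell_i\theta_i^2$. Summation by parts gives $\sum_iT_i(\theta_{i-1}-\theta_i)=\sum_i\ell_i\theta_i^2$. Hence $g_1+g_2+g_3=0$.

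Since $v_1$ stays in $\Pi$ and $v_3$ stays in $\Pi'$, we have $u_1=-T_1\theta_0e_0/2$ and $u_3=-T_3\theta_3e_3/2$. With $\ip{f_1}{e_0}=1/2$ and $\ip{f_3}{e_3}=-1/2$, this yields
\[
g_1=T_1(\theta_0/2-\theta_1)=-\gamma\ell_0,\qquad g_3=T_3(\theta_2-\theta_3/2)=0,\qquad g_2=\gamma\ell_0 .
\]

Next we check that $b$ is positive. We have $T_1=\ell_0$ and $\theta_1=\gamma+1/2>0$, so $T_2>T_1$. The equation $\theta_2=\theta_3/2$ gives $T_3>0$ and $\theta_3<\theta_2<0$. Consequently
\[
b_1=400.5-\gamma>0,\qquad b_2>T_2/\lambda_2>0,\qquad b_3>T_3/\lambda_3>0 .
\]
All entries of $G$ are positive, so $F(I)>0$ whenever $\sum_{i\in I}g_i\ge0$. Only $I=\{1\}$ and $I=\{1,3\}$ are left.

Put $B=L-b_1=L-400.5+\gamma$. From $\hat T=Gb$ we get $G_{12}b_2+G_{13}b_3=\ell_0-G_{11}b_1=\ell_0B/L$. Thus
\[
F(\{1\})=-\gamma\ell_0+\frac{\ell_0}{L}(L-B)B=\frac{\ell_0}{L}\bigl(L(L-400.5)-B^2\bigr).
\]
This is positive, because \eqref{eq:L} gives $L(L-400.5)>200$ and $B^2<13.8^2<191$.

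Finally, $F(\{1,3\})-F(\{1\})=b_3(G_{23}b_2-G_{13}b_1)$. The entry $(1,3)$ of $MG$ is zero, so $M_{11}G_{13}=G_{23}/\ell_1$. Also $b_1=M_{11}T_1-T_2/\ell_1<M_{11}T_1$. Hence
\[
G_{13}b_1<G_{23}T_1/\ell_1<G_{23}T_2/\lambda_2<G_{23}b_2,
\]
and $F(\{1,3\})>F(\{1\})>0$.
\end{proof}

\section{The reduction}
\label{sec:reduction}

Fix a network $S$ of depth $m$ and an instance of \MSUM. We replace each leaf $p$ of $S$ by a cluster $C_p$ in three steps.

\paragraph{Step 1.} Let $\zeta$ be the largest power of $1/2$ with $\zeta\le c/W$, for a sufficiently small $c$. Put
\[
s_j=\zeta^j,\qquad\rho_{h,j}=\zeta^{2n+1}(1+\zeta^3A_{h,j}),\qquad Z=\zeta^{(2n+1)m},\qquad\eps=Z^2\zeta^8 .
\]
Then $|\rho_{h,j}|\le2\zeta s_j^2$. Since $W\zeta\le1$, for any indices $j_1,\dots,j_m$ we have
\begin{equation}\label{eq:product}
\prod_{h=1}^m\rho_{h,j_h}=Z\Bigl(1+\zeta^3\sum_{h=1}^mA_{h,j_h}+O(\zeta^4)\Bigr).
\end{equation}
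We will also use the identity $(\eps Z\zeta^4)^2=\eps^3$.

\paragraph{Step 2.} In each selector of level $h$, the cluster of the leaf $p_i$ consists of the points $p_i(T(s_j,\rho_{h,j}))$ for $j\in[n]$.

\paragraph{Step 3.} Each source $v_0$ is replaced by the single point $v_0+\eps\nu+\eps^2\xi$, and the sink $v_4$ by the single point $v_4+\eps Z\nu'$. The leaves of the stays do not move.

\medskip
Each cluster lies within $O(\zeta)$ of its leaf. Call a placement $y$ \emph{admissible} if $y_p\in C_p$ for all leaves $p$.

\begin{lemma}\label{le:gap}
If the instance of \MSUM{} has a solution, there is an admissible placement within $O(\zeta)$ of $S$ with stretch $1+O(\eps^3)$. If there is an admissible placement with stretch at most $1+3\eps^3/\zeta$, then the instance has a solution.
\end{lemma}
\begin{proof}
Choose one point from each cluster. Call a selector \emph{pure} if its three chosen points have the same index $j$, and \emph{mixed} otherwise. Define a reference placement $q$ as follows. A pure selector of level $h$ is put in the state $T(s_j,\rho_{h,j})$, a mixed selector in state $0$, and all other vertices are as in $S$.

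At each port the three edges remain in the plane of the port, so $q$ is taut and within $O(\zeta)$ of $S$. Let $\tau_\Sigma\ge c$ be the tension of $q$ on the path of the selector $\Sigma$. The chosen points differ from $q$ only at the sources, the sink and the leaves of the mixed selectors.

Let $s$ be the largest scale of a chosen point in a mixed selector, or $s=\eps$ if all selectors are pure. In both cases $s\ge\eps$. The edges at the sources and the sink are orthogonal to $\nu$ and $\nu'$, respectively. Together with \eqref{eq:first}, this shows that \eqref{eq:small} holds with some $\eta=O(s)$, which we take at least $s$.

We now split the energy among the selectors. At each port $a$, add to $E(t)$ the term
\[
2t_a^2\sum_b\omega_{ab}\ip{q_a-q_b}{\xi},
\]
where $\xi$ belongs to the selector leaving $a$. This term is zero by \eqref{eq:balance}. Assign each of its summands to the edge $ab$. A stay of tension $\tau$ then contributes $\tau t_a^2\bigl(1/(3\ell_0)-2\ip f\xi\bigr)=0$.

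For a selector, let $x$ and $x'$ be the variables at its input and output, where $x=\eps$ at a source and $x'=\eps Z$ at the sink. At a source, the leaf term of $E$ supplies the summand $-2\ip{e_0(T)}{\xi}x^2$ of $Q_T$. For $t=O(s)$, replacing $D_{v_0}=\eps\nu+\eps^2\xi$ by $\eps\nu$ in the rest of $E$ costs $O(s^3)$. In state $0$ we have $\nu_i=z$, which is orthogonal to $\nu$ and $\nu'$, and the terms in $x^2$ cancel. Altogether,
\begin{equation}\label{eq:split}
E(t)=\sum_{\Sigma\text{ pure}}\tau_\Sigma\,Q_T(x,t,x')+\sum_{\Sigma\text{ mixed}}\tau_\Sigma\bigl(R(t)+\Gamma x'^2\bigr)+O(s^3).
\end{equation}
Here each summand uses the data and variables of its own selector, and $\Gamma>0$ is as in the proof of Lemma~\ref{le:tuned}.

Suppose first that $\sum_hA_{h,j_h}=0$. Choose the index $j_h$ throughout level $h$, so that all selectors are pure and $s=\eps$. Give each port that ends level $h$ the value $\eps\rho_{1,j_1}\cdots\rho_{h,j_h}$, and choose the other variables by Lemma~\ref{le:tuned}c). Then $x'=\rho x$ in all selectors but the last. In the last one, $x'-\rho x=O(\eps Z\zeta^4)$ by \eqref{eq:product}. So $E(t)=O(\eps^3)$, and Lemma~\ref{le:energy}b) gives the placement.

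Suppose next that an admissible placement has stretch at most $1+\kappa$, where $\kappa=3\eps^3/\zeta\le\eps^2$. Apply the above to the points it chooses. Lemma~\ref{le:energy}a) gives $t=O(s)$ with $E(t)\le O(\kappa+s^3)$. By Lemmas~\ref{le:tuned} and~\ref{le:mixed}, all summands of \eqref{eq:split} are non-negative.

If some selector is mixed, then $\zeta^n\le s\le\zeta$ and $\kappa\le s^3$. The mixed selector in which the scale $s$ occurs contributes at least $cs^2$. So $cs^2\le O(s^3)$, which is false for small $\zeta$.

Hence all selectors are pure and $s=\eps$. By Lemma~\ref{le:tuned}b), each selector satisfies
\[
|x'-\rho x|=O(\sqrt\kappa)=O(\eps Z\zeta^{7/2}).
\]
Follow a path from a source to the sink, and let $j_h$ be the index of the selector of level $h$ on it. All gains have absolute value at most $1$, so $|\eps Z-\eps\prod_h\rho_{h,j_h}|=O(\eps Z\zeta^{7/2})$. By \eqref{eq:product}, the integer $\sum_hA_{h,j_h}$ is $O(\zeta^{1/2})$. It is therefore zero.
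\end{proof}

\paragraph{Rounding.}
Replace each point of each cluster by a rational point within distance $\eps^3$, and put $\delta=1+2\eps^3/\zeta$. All lengths are at least $1$, so the rounding changes any stretch by at most $2\eps^3$. We have $\log(1/\eps)=O(nm\log(1/\zeta))$, so by Section~\ref{sec:numbers} the rounded points can be computed in FPT time. This proves the following.

\begin{lemma}\label{le:round}
Suppose that a network $S$ of depth $m$ and a number $\eta>0$ are computable from $m$. From an instance of \MSUM{} of size $N$ we can compute, in $f(m)N^{O(1)}$ time, rational clusters within distance $\eta$ of the leaves and a rational $\delta\in[1,1+\eta]$ with the following properties.
\begin{enumerate}[a)]
\item If the instance has a solution, there is an admissible placement of stretch at most $\delta$ within distance $\eta$ of $S$.
\item Otherwise there is no admissible placement of stretch at most $\delta$.
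\end{enumerate}
\end{lemma}

It remains to supply a network whose shape is forced.

\begin{lemma}\label{le:network}
A rigid network of depth $m$ can be computed from $m$.
\end{lemma}
\begin{proof}
We grow the network from the sink by Lemma~\ref{le:cherry}. That lemma lets us choose the ratio of the two new lengths, and also the plane of the new junction among the planes that contain the old edge. We use rational lengths and find a suitable $\eta$ by search, since rigidity is a first-order property.

Start with a single edge. It is the edge $v_4v_3$ of the selector of level $m$. Given the edge $v_4v_3$ of a selector and a plane containing it, branch at $v_3$, $v_2$ and $v_1$ in turn within this plane. Each time the two new edges have ratio $400:1$, and the last branching is taken small enough that $\ell_0\le\ell_1$. This completes the selector.

If its level is $h>1$, branch at $v_0$ in the plane through $v_0v_1$ that is perpendicular to the selector. The two new edges are the edges $v_4v_3$ of two selectors of level $h-1$. For each of them, use the plane through that edge that is perpendicular to the plane of the port. At the port we have $\ip{e_3}{e_0}=1/2$. When all selectors are complete, scale the skeleton to make the lengths integers.
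\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $d\ge3$, \BST{} in $\RR^d$ is W[1]-hard when parameterized by the number $k$ of Steiner points.
\end{theorem}
\begin{proof}
Take $S$ from Lemma~\ref{le:network}, and take $k$ and $\eta$ from Lemma~\ref{le:forced}. All three are computable from $m$. By Lemma~\ref{le:forced}, the clusters and the value $\delta$ of Lemma~\ref{le:round} form an instance in $\RR^3$ that is equivalent to the instance of \MSUM. Claim~\ref{cl:sum} finishes the case $d=3$. The same instance works for $d>3$, because orthogonal projection onto $\RR^3$ does not increase distances.
\end{proof}

\section{Making the parameter linear}
\label{sec:linear}

The network of Lemma~\ref{le:network} is large. When the shape can be forced by other means, stays allow us to use just $m$ selectors of constant size.

\begin{lemma}\label{le:chain}
We can compute from $m$ a network of depth $m$ and total length at most $2803m$ such that non-adjacent vertices of its subdivision are at distance at least $1.1$.
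\end{lemma}
\begin{proof}
Use $m$ selectors in series, all with $\ell_i=400$ and $\lambda_i=1$. Along the whole chain, let the path turn alternately left and right. Fix a small angle $\varphi>0$. After a selector with last direction $e_3$ and normal $z$, the next selector has first direction $\tilde e_0$ and normal $\tilde z$, and the stay between them has direction $f$, where
\[
\tilde e_0=e_3\cos\varphi-z\sin\varphi,\qquad\tilde z=e_3\sin\varphi+z\cos\varphi,\qquad f=(\tilde e_0+\sqrt8\,\tilde z)/3 .
\]
The stay has length $1200$. For small $\varphi>0$, the vector $e_3$ is a positive combination of $\tilde e_0$ and $f$. So the placement is taut, and it is a network.

In the limit $\varphi=0$, the selectors form a planar zigzag with unit edges pointing outwards at its corners. Each stay rises from this plane and projects onto the first edge of the next selector. Non-adjacent vertices in the plane are at distance at least $\sqrt3$. The first vertex on a stay has height $\sqrt8/3$, and its horizontal distance to each planar vertex other than the port is at least $2/3$. The later vertices on a stay have height above $1.8$, and different stays are far apart. So non-adjacent vertices are at distance at least $2/\sqrt3>1.1$. Take $\varphi$ small enough for the given $m$, with rational sine.
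\end{proof}

\begin{theorem}\label{thm:linear}
An instance of \MSUM{} of size $N$ can be reduced in $f(m)N^{O(1)}$ time to an instance with $k=O(m)$ of
\begin{enumerate}[a)]
\item \CON{} in $\RR^3$, where the regions are congruent balls;
\item \BST{} in $\RR^{378}$.
\end{enumerate}
Hence both problems are W[1]-hard. Neither can be solved in $f(k)N^{o(k)}$ time on inputs of size $N$, unless \MSUM{} can be solved in $f'(m)N^{o(m)}$ time for some $f'$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{le:round}, with a small $\eta$, to the network of Lemma~\ref{le:chain}. Let $V$ be the set of non-leaf vertices of its subdivision, and let $k=|V|$.

a) The set $\PP$ is the union of the clusters. For each $v\in V$, take a ball of radius $1/100$ with a rational center within $1/1000$ of $v$. A placement as in Lemma~\ref{le:round}a), once subdivided, has one point in each ball and gives a connected graph.

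Conversely, two balls or clusters contain points at distance at most $\delta$ only if their vertices are adjacent in the subdivision. The subdivision is a tree, so a connected graph realizes all of its edges. This gives an admissible placement of stretch at most $\delta$.

b) We replace the balls by extra terminals. By a volume argument, each $v\in V$ has at most $124$ other vertices within distance $2$. So we can color $V$ with $125$ colors in such a way that vertices of equal color are more than $2$ apart. Add three coordinate axes for each color. For each $v\in V$ and each of the three unit vectors $e$ of its color, add two terminals, called \emph{pins}. They are rational points within $\eta'/2$ of $v\pm(1-\eta')e$, for a small $\eta'$. We take $\eta\le\eta'/2$. Then the subdivided placement of Lemma~\ref{le:round}a) has a Steiner point within distance $1$ of each pin, so it is a solution.

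For the converse, we claim the following for small $\eta'$. If a ball of radius $1+\eta'$ contains at least six pins, then these are exactly the pins of one $v$, and the center is within $1/100$ of $v$.

By compactness it suffices to show that for $\eta'=0$ the center is $v$ and no other pin is in the ball. This is clear if the ball contains two opposite pins of $v$. Otherwise the ball contains $J\ge6$ pins whose components in the new coordinates are orthonormal. At most three of them belong to one vertex, so at least $J(J-3)/2$ pairs belong to different vertices. The mean squared distance of these pins from any point is then at least
\[
1-\frac1J+\frac1{J^2}\cdot\frac{J(J-3)}2>1,
\]
a contradiction. This proves the claim.

Each of the $6k$ pins is farther than $\delta$ from all other terminals, so it needs an adjacent Steiner point. By the claim, a solution has exactly one Steiner point within $1/100$ of each $v\in V$. Each pin is then adjacent only to the Steiner point of its own vertex, and deleting the pins leaves the graph connected. Project onto $\RR^3$ and conclude as in a).
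\end{proof}

\section{Minimizing the total length}
\label{sec:sum}

For the total length no selectors are needed, because the length of a planar tree already depends on a sum. Let $m\ge3$. By Lemma~\ref{le:cherry} we can compute a rigid skeleton $S$ in the plane with $m$ leaves and $k=m-2$ junctions.

Identify the plane with $\mathbb C$. Let $q_1,\dots,q_m$ be the leaves, and let $f_h$ be the unit direction of the edge at $q_h$, pointing to $q_h$. Let $\eps$ be the largest power of $1/2$ with $\eps\le c/W$, and define
\[
C_h=\{q_h+\mathrm i\,\eps A_{h,j}f_h\mid j\in[n]\},\qquad\Lambda=|S|+\sum_h\operatorname{diam}(C_h).
\]
Let $e_{ab}$ be the unit direction from $b$ to $a$ in $S$. These directions cancel at each junction. So every placement $y$ that uses the point with index $j_h$ from each $C_h$ satisfies Maxwell's formula
\begin{equation}\label{eq:maxwell}
\sum_{ab}\overline{e_{ab}}\,(y_a-y_b)=\sum_h\overline{f_h}\,y_h=|S|+\mathrm i\,\eps\sum_hA_{h,j_h}.
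\end{equation}

\begin{lemma}\label{le:sum}
Consider the trees that span $\bigcup_hC_h$ and at most $k$ Steiner points. If the instance of \MSUM{} has a solution, one of them has length $\Lambda$. Otherwise all of them have length at least $\Lambda+\eps^2/(3|S|)$.
\end{lemma}
\begin{proof}
Given a solution, place the leaves accordingly and root the frame at one of them. Going up from the other leaves, put each junction at the intersection of the lines through its two children with the original directions. All summands on the left of \eqref{eq:maxwell} are then real, except possibly the one at the root. The total is real, so that one is real too. The placement is within $O(\eps W)$ of $S$, so the summands are positive. Hence the placement has length $|S|$. Adding a path through each collinear set $C_h$ gives length $\Lambda$.

Conversely, let $Y$ be a tree of length less than $\Lambda+\eps^2/(3|S|)=|S|+O(\eps W)$. Contract the clusters and choose a spanning tree $Y'$ of the result. With $C_h$ placed at $q_h$, it has length at most $|S|+O(\eps W)$. By rigidity and compactness, for small $\eps W$, making $Y'$ full gives the abstract tree of $S$ with junctions close to those of $S$. So no vertex was split, and the $k$ junctions are all the Steiner points.

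Thus the edges of $Y'$ form a placement of the frame with one leaf in each cluster, say with index $j_h$ in $C_h$. By \eqref{eq:maxwell}, they have total length at least
\[
\Bigl(|S|^2+\eps^2\bigl(\textstyle\sum_hA_{h,j_h}\bigr)^2\Bigr)^{1/2}\ge|S| .
\]
The other edges of $Y$ have total length $O(\eps W)$, so each of them joins two points of one cluster. Only one edge leaves each cluster. Therefore these edges span each cluster and contribute at least $\sum_h\operatorname{diam}(C_h)$. If the integer $\sum_hA_{h,j_h}$ were not zero, then $Y$ would have length at least $\Lambda+\eps^2/(3|S|)$.
\end{proof}

\begin{theorem}\label{thm:sum}
For $m\ge3$, \MSUM{} reduces in $f(m)N^{O(1)}$ time to planar \KST{} with $k=m-2$. Hence planar \KST{} is W[1]-hard. It cannot be solved in $f(k)N^{o(k)}$ time, unless \MSUM{} can be solved in $f'(m)N^{o(m)}$ time for some $f'$.
\end{theorem}
\begin{proof}
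The trees in Lemma~\ref{le:sum} have fewer than $2nm$ edges. Rounding the terminals to within $c\eps^2/n$ therefore changes the optimum by less than a quarter of the gap in that lemma. Choose a rational bound close to the middle of the gap.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Together with~\cite{BLLSX}, our results show that, unless $\mathrm{FPT}=\mathrm{W[1]}$, \BST{} in $\RR^d$ is FPT exactly for $d\le2$, and \KST{} is not FPT for any $d\ge2$. For \CON{} in $\RR^3$, segments are tractable~\cite{CG} and balls are not. Three questions remain.
\begin{itemize}
\item In Theorem~\ref{thm:main} the parameter grows at least exponentially with $m$. Does the tight bound of Theorem~\ref{thm:linear}b) hold already in $\RR^3$?
\item Is \CON{} in $\RR^3$ FPT for two-dimensional regions, such as triangles?
\item The scales of a selector decrease geometrically, so our coordinates have at least $n$ bits. The hardness thus concerns exact solutions and says nothing about approximation. Does it persist in $\RR^3$ when the coordinates have only $f(k)\log n$ bits?
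\end{itemize}

\end{document}
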